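# Half-Line Hardy–Szegő Point Processes: Uniform Strong Asymptotics and the Void Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_L$ count the Hardy–Szegő zeros in $[0,L]\times[1,\infty)$. Ai, Fang and Hou expanded $\log\mathbb E e^{\theta N_L}$ up to $o(1)$ for bounded $\theta$. We obtain an expansion whose $o(1)$ error is uniform over the whole range $-\infty\le\theta<\infty$. Negative tilts require an effective parameter that depends on $L$, and positive tilts require one further term, given by elliptic integrals. As a consequence, we determine exactly when the fixed-tilt formula remains valid. We also find the void probability, including its multiplicative constant, and an asymptotic equivalent for every point probability.

## 1. Introduction and main results

Each rare value of a count is governed by its own exponential tilt. For Hardy–Szegő zeros in a window of length $L$, bounded tilts reach only the counts of order $L$. Sparse counts need tilts tending to $-\infty$, the void is the endpoint $-\infty$ itself, and overcrowding needs tilts tending to $+\infty$.

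Ai, Fang and Hou [1] proved a Fisher–Hartwig expansion at bounded tilts for the window of infinite height. They also showed that the correction to the void exponent grows faster than $\log L$, and they left its order open. We extend their expansion to all real tilts at once. In particular, the void correction is asymptotic to $(\log L)^3/(6\pi^2)$.

### 1.1. The model and the fixed-tilt comparison

The zeros form the determinantal process in the upper half-plane with kernel $-1/(\pi(z-\bar w)^2)$; see [15]. Let $N_L$ be their number in $[0,L]\times[1,\infty)$. For a lower height $a$, replace $L$ by $L/a$ throughout. Put

$$\sigma_\theta(\xi)=1+(e^\theta-1)e^{-2\xi},\qquad \Lambda(\theta)=\frac1{2\pi}\int_0^\infty\log\sigma_\theta=-\frac{\operatorname{Li}_2(1-e^\theta)}{4\pi}.$$

Theorem 1.3 of [1] provides a function $A_\infty$, holomorphic in $|\operatorname{Im}\theta|<\pi$, such that

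$$\log\mathbb Ee^{\theta N_L}=L\Lambda(\theta)+\frac{\theta^2}{2\pi^2}\log L+A_\infty(\theta)+o(1)\tag{1.1}$$

uniformly on compact subsets of that strip. We use this theorem as an input. At $\theta=-\infty$, the expectation means $\mathbb P\{N_L=0\}$.

### 1.2. Uniform half-line asymptotics

For $-\infty\le\theta\le0$, define

$$a_\theta(\xi)=\int_\xi^\infty\frac{\sigma_\theta'(\eta)}{\sigma_\theta(\eta)}\frac{\eta\,d\eta}{\sqrt{\eta^2-\xi^2}}=2\xi\sum_{j\ge1}(1-e^\theta)^jK_1(2j\xi),$$

where $K_1$ is the modified Bessel function. The function $a_\theta$ decreases from $|\theta|$ to $0$. The *effective tilt* $u_L(\theta)$ is the unique solution of $u=a_\theta(u/L)$. Set

$$F_L(\theta)=L\Lambda(\theta)+\frac1{2\pi^2}\int_0^\infty\Big[a_\theta(\xi)^2-\big(a_\theta(\xi)-L\xi\big)_+^2\Big]\frac{d\xi}\xi,$$

$$\Xi(u)=A_\infty(-u)-\frac{3u^2}{4\pi^2}-\frac1{2\pi^2}\int_0^\infty\Big[a_{-u}(\xi)^2-u^2\mathbf 1_{\xi<u}\Big]\frac{d\xi}\xi .$$

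The function $\Xi$ is continuous on $[0,\infty)$ and does not depend on $L$.

Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $k$, and $\mathbf K',\mathbf E'$ those of modulus $k'=\sqrt{1-k^2}$. Define $k\in(0,1)$ and $\mathfrak e(L)$ by

$$L=\frac{2(\mathbf K-\mathbf E)}{\mathbf E'},\qquad \mathfrak e(L)=1+\frac{\pi L}4-\log\frac{8\mathbf E'}{\pi k'}.\tag{1.2}$$

Section 4.1 shows that $\mathfrak e(L)\sim2e^{-4-\pi L}$. Finally, put

$$\mathcal K_L(\theta)=\begin{cases}F_L(\theta)+\Xi(u_L(\theta)),&-\infty\le\theta\le0,\\[1mm] L\Lambda(\theta)+\dfrac{\theta^2}{2\pi^2}\big(\log L-\mathfrak e(L)\big)+A_\infty(\theta),&0\le\theta<\infty.\end{cases}$$

We write $\zeta_{\rm R}$ for the Riemann zeta function.

**Theorem 1.1 (Uniform strong asymptotics).** *As $L\to\infty$,*

$$\sup_{-\infty\le\theta<\infty}\big|\log\mathbb Ee^{\theta N_L}-\mathcal K_L(\theta)\big|\longrightarrow0 .$$

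*Moreover, as $u\to\infty$,*

$$\Xi(u)=-\frac16\log\frac u{4\pi}-\frac18\log\log u+2\zeta_{\rm R}'(-1)+O\Big(\frac{(\log\log u)^2}{\log u}\Big).\tag{1.3}$$

The theorem concerns real tilts, and it does not evaluate $A_\infty$ in closed form. It identifies precisely the real tilts for which (1.1) holds.

**Corollary 1.2 (Range of the fixed-tilt formula).** *Along $\theta=\theta_L\to+\infty$, formula (1.1) holds if and only if $\theta=o(e^{\pi L/2})$. Along $\theta=\theta_L\to-\infty$, it holds if and only if*

$$e^{|\theta|}\,|\theta|^{3/2}(\log|\theta|)^{1/2}=o(L).$$

### 1.3. Voids and count probabilities

**Corollary 1.3 (Void probability).** *Let $W>0$ solve $We^W=L$. Then*

$$\log\mathbb P\{N_L=0\}=-\frac{\pi L}{24}+\frac{W^3}{6\pi^2}+\frac{3W^2}{4\pi^2}+\frac W{\pi^2}-\frac16\log W-\frac18\log\log W+C_0+o(1),$$

*where*

$$C_0=2\zeta_{\rm R}'(-1)+\frac{\log4\pi}6+\frac1{2\pi^2}\int_0^\infty\Big[a_{-\infty}(\xi)^2-\mathbf 1_{\xi<1}\log^2\xi\Big]\frac{d\xi}\xi .$$

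The two parts of the next result together cover all counts.

**Corollary 1.4 (Point probabilities).** *Let $n=n_L$ be nonnegative integers, and put $I_L(n)=\sup_{\theta\in\mathbb R}(n\theta-\mathcal K_L(\theta))$. As $L\to\infty$,*

$$\mathbb P\{N_L=n\}\sim\frac{n^ne^{-n}}{n!}\,e^{-I_L(n)}\qquad\text{if }n=o(L),$$

$$\mathbb P\{N_L=n\}\sim\frac{e^{-2I_L(n)}}{2\pi}\int_{\mathbb R}e^{n\theta-\mathcal K_L(\theta)}\,d\theta\qquad\text{if }n\to\infty .$$

### 1.4. Earlier work and mathematical context

Besides (1.1), the paper [1] gives equivalents for point probabilities when $n\asymp L$. Its asymptotics for $n=o(L)$ are relative to the void probability, and have an error $o(n)$ in the exponent over the general sublinear range. For bounded heights, the strong expansion is proved in [2], and Chen [8] extends it to the void and to vanishing densities. Chen's argument uses a spectral gap at one, which the half-line window lacks.

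We use the integrable operators of Its, Izergin, Korepin and Slavnov [13] and the steepest descent method of Deift and Zhou [11]. The $g$-function technique and the Airy and Bessel parametrices are standard [9, 10, 14]. Transitions from a large jump to a gap were studied for Toeplitz and sine-kernel determinants in [5, 7]. Related weighted determinants appear in [6, 16]. The constant in (1.3) is calibrated against the Wiener–Hopf asymptotics of Basor and Widom [3], in the form derived in [1]. The partition sum in Section 4.3 is the Plancherel identity used in [4].

### 1.5. Proof strategy and organization

The Fourier–Laplace kernel becomes integrable when written in the *square* of the frequency. Section 2 derives its Riemann–Hilbert problem.

A large negative tilt opens a gap at zero frequency. Section 3 deforms the determinant into a Wiener–Hopf determinant while keeping this gap fixed. A large positive tilt can instead open a gap near frequency $\theta/2$. Section 4 separates that region from the origin and integrates in $L$. Section 5 proves the corollaries.

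## 2. Integrable reduction and differential identities

For $V(x)=p_1\sqrt x+p_2x$ with $p_1,p_2\ge0$, put

$$K_V(x,y)=\frac{\sin\frac12(V(x)-V(y))}{\pi(x-y)},\qquad x,y>0 .$$

The function $b=e^{iV}$ is holomorphic and bounded by one in the upper half-plane. If $\Pi$ is the Riesz projection, then $K_V$ is unitarily equivalent to the compression of $\Pi-b\Pi\bar b$ to $L^2(0,\infty)$. Hence $0\le K_V\le I$.

Every function $f$ below is real, Hölder continuous on $[0,\infty)$, analytic on $(0,\infty)$, and $O(e^{-c\sqrt x})$. Put $w=1-e^{-f}$. The operator $\mathsf K=K_Vw$ is trace class on $L^2(|w|\,dx)$. Since $\sup w<1$, the determinant $D(V,f)=\det(I-\mathsf K)$ is positive. It is unchanged by a simultaneous dilation of $V$ and $f$.

By [1, Lemma 2.2], $\mathbb Ee^{\theta N_L}=\det(I+(e^\theta-1)T_L)$, where $T_L$ has kernel

$$\frac{\sqrt{\xi\eta}\,e^{-\xi-\eta}}{\pi(\xi+\eta)}\int_0^Le^{i(\xi-\eta)t}\,dt,\qquad \xi,\eta>0 .$$

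Conjugation by $e^{iL\xi/2}$ and the substitution $x=\xi^2$ give

$$\mathbb Ee^{\theta N_L}=D\big(L\sqrt x,\,-\log\sigma_\theta(\sqrt x)\big).\tag{2.1}$$

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and write $\mathsf U(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}$ and $\mathsf L(x)=\mathsf U(x)^T$. Put $\mathbf e=(e^{iV/2},e^{-iV/2})^T$, $\tilde{\mathbf e}=(e^{-iV/2},-e^{iV/2})^T$, and

$$\mathbf F=(I-\mathsf K)^{-1}\mathbf e,\qquad Y(z)=I-\frac1{2\pi i}\int_0^\infty\frac{w\,\mathbf F\tilde{\mathbf e}^T}{y-z}\,dy .$$

As in [13], $\mathbf F=Y_\pm\mathbf e$, $\det Y=1$, $Y(\infty)=I$, and

$$Y_+=Y_-\begin{pmatrix}1-w&we^{iV}\\-we^{-iV}&1+w\end{pmatrix}\quad\text{on }(0,\infty).\tag{2.2}$$

The singularity at $0$ is at most logarithmic. Set

$$A=Y^{-1}Y',\qquad m=\operatorname{tr}(\sigma_3A),\qquad\mathcal L[m]=\frac i{2\pi}\int_0^\infty\sqrt\tau\,m(-\tau)\,d\tau .$$

For $y>0$ we have $\mathcal L[(z-y)^{-2}]=i/(4\sqrt y)$.

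**Lemma 2.1.** *We have*

$$\partial_{p_1}\log D=\mathcal L[m],\qquad\partial_{p_2}\log D=\frac i2\lim_{z\to-\infty}z^2m(z).\tag{2.3}$$

*A variation $\dot f$ of $f$ changes $\log D$ at the rate $-\int_0^\infty\dot f\varrho$, where*

$$2\pi i\varrho=e^{-f}\det(\mathbf F',\mathbf F)=iV'+(A_{11}+e^{-iV}A_{12})_--(A_{22}+e^{iV}A_{21})_+.\tag{2.4}$$

*Proof.* Partial fractions give

$$(I-\mathsf K)^{-1}\frac{\mathbf e(x)}{x-z}=\frac{Y(z)^{-1}\mathbf F(x)}{x-z}.\tag{2.5}$$

Let $\mathsf Q_z$ have kernel $w(y)\tilde{\mathbf e}(y)^T\sigma_3\mathbf e(x)/(2\pi i(x-z)(y-z))$. By (2.5), $\operatorname{Tr}((I-\mathsf K)^{-1}\mathsf Q_z)=-m(z)$. The identity

$$\frac{\sqrt x-\sqrt y}{x-y}=\frac1\pi\int_0^\infty\frac{\sqrt\tau\,d\tau}{(x+\tau)(y+\tau)}$$

shows that $\partial_{p_1}\mathsf K=\mathcal L[\mathsf Q_z]$. This integral converges in trace norm, because $\|\mathsf Q_{-\tau}\|_1\le C\min(\tau^{-1},\tau^{-2})$. Similarly, $\partial_{p_2}\mathsf K=\frac i2\lim z^2\mathsf Q_z$. This proves (2.3).

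By (2.5), the kernel of $(I-\mathsf K)^{-1}K_V$ has diagonal $\tilde{\mathbf e}^TY_+^{-1}\mathbf F'/(2\pi i)=\det(\mathbf F',\mathbf F)/(2\pi i)$. Since $\dot w=e^{-f}\dot f$, this gives the first form of $\varrho$. For the second, use $Y^{-1}\mathbf F'=A\mathbf e+\mathbf e'$ and the following consequence of (2.2):

$$e^{-f}\tilde{\mathbf e}^TY_+^{-1}=e^{-iV/2}(1,0)Y_-^{-1}-e^{iV/2}(0,1)Y_+^{-1}.\qquad\square$$

Riemann–Hilbert problems are understood in the $L^p$ sense, $p\ge2$, so their solutions are unique. We use the standard small-norm theorem [9, 10]. If a jump $J$ is close to $I$ in $L^\infty$, the normalized solution exists and satisfies

$$R(z)=I+\frac1{2\pi i}\int\frac{R_-(J-I)}{y-z}\,dy,\qquad\|R_--I\|_p\le C_p\|J-I\|_p.\tag{2.6}$$

The constants are uniform for our contours, which consist of boundedly many uniformly Lipschitz arcs. For piecewise analytic jumps, the resulting pointwise bounds extend up to the contour by deformation.

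## 3. Negative tilts and the gap at zero frequency

**Proposition 3.1.** *Uniformly over $L>0$ and $-\infty<\theta<0$ with $u=u_L(\theta)$ sufficiently large, $\log\mathbb Ee^{\theta N_L}-F_L(\theta)$ equals the right side of (1.3).*

### 3.1. Interpolation and the $g$-function

Define the Abel transforms

$$\mathcal Af(x)=-\int_x^\infty f'(y)\sqrt{\frac y{y-x}}\,dy,\qquad\mathcal B\mu(x)=\int_0^x\mu(y)\sqrt{\frac y{x-y}}\,dy .$$

Fubini's theorem gives

$$\int_0^\infty\mathcal Af\;\mathcal B\mu\,\frac{dx}x=\pi\int_0^\infty f\mu .\tag{3.1}$$

After a dilation, (2.1) equals $D(V_1,f_1)$, where

$$V_1=u\sqrt x,\qquad f_1=-\log\sigma_\theta(u\sqrt x/L).$$

Here $\mathcal Af_1(x)=a_\theta(u\sqrt x/L)$, so $\mathcal Af_1(1)=u$. The reference pair is

$$V_0=2ux/\pi,\qquad f_0=-\log\sigma_{\theta_0}(\epsilon x),$$

with $\epsilon$ small and $\theta_0<0$ chosen so that $\mathcal Af_0(1)=u$. Then $\theta_0\to-u$ as $\epsilon\to0$.

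For $t,\lambda\in[0,1]$, put $V=tV_1+(1-t)V_0$ and $f=\lambda f_1+(1-\lambda)f_0$. Then

$$\mathcal BV'=u\big(t\sqrt x+(1-t)x\big),\qquad\mathcal BV'(1)=\mathcal Af(1)=u.\tag{3.2}$$

Constants in this section do not depend on $u,L,\theta,\epsilon,t,\lambda$.

The function $f$ is positive and decreasing. For $0<c\le1$, the derivative of $\log(1-ce^{-y})$ has modulus at most $(e^{\operatorname{Re}y}-1)^{-1}$. Hence $|zf'(z)|\le C$ and $|w|\le C$ for $|\arg z|\le\pi/3$. By (3.2), this implies $f(1)=u+O(1)$.

Let $r(z)=\sqrt{(z-1)/z}$, with cut $[0,1]$ and $r(\infty)=1$. Define $g$ on $\mathbb C\setminus[0,\infty)$ by $g(0)=0$ and

$$g'(z)=\frac{r(z)}{2\pi i}\bigg[\int_0^1\frac{V'(y)}{|r(y)|}\frac{dy}{y-z}+\int_1^\infty\frac{f'(y)}{r(y)}\frac{dy}{y-z}\bigg].$$

By (3.2), $g'=O(z^{-2})$ at infinity. With $\psi=g_+-g_-$, we therefore have

$$g_++g_-=iV\ \text{ on }(0,1),\qquad\psi=f\ \text{ on }(1,\infty),\qquad g=g_\infty+\frac1{2\pi i}\int_0^\infty\frac{\psi(y)\,dy}{y-z},$$

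where $g_\infty\in i\mathbb R$. For $\pm\operatorname{Im}z>0$, put $\phi=2g-iV\mp f$. This function is analytic across $(1,\infty)$. Fix a small $\delta>0$, and set

$$M=\frac u\pi(2+t\log u),\qquad\vartheta=\frac{\log\log u}{\log u}.$$

**Lemma 3.2.** *The following hold for large $u$.*

1. *Near $1$, $\phi=-\frac{2i}3H(z-1)^{3/2}(1+O(z-1))$, where the last factor is analytic and $H=u(2-t)/\pi+O(1)$.*
2. *For $\tau>0$, $\pm\operatorname{Re}\phi(1+\tau e^{\pm i\pi/6})\ge cu\min(\tau^{3/2},\tau^{1/2})$.*
3. *We have $\psi\ge0$ everywhere, $\psi\ge cu$ on $[\delta/2,1]$, and $\psi-f\le-cu$ on $(0,1-\delta]$.*
4. *For $x\le1/2$ and $\zeta=M^2x$,*
$$|\psi(x)-2\sqrt\zeta|\le C\vartheta\sqrt\zeta\,(1+|\log\zeta|)(1+\zeta).$$
*If also $\zeta\ge1$, then $\psi(x)\ge c\zeta^{1/4}$.*

*Proof.* Evaluating the first integral in $g'$ gives $2g'-iV'=-ir(uh+q)$, where

$$h(z)=\frac t\pi\int_0^1\frac{dv}{1+v^2(z-1)}+\frac{2(1-t)}\pi,\qquad q(z)=\frac1\pi\int_1^\infty\frac{f'(y)\,dy}{r(y)(y-z)} .$$

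Thus $\phi'=-ir(uh+\tilde q)$ with $\tilde q=q\mp if'/r$. Since $r_+=-r_-$ on $(0,1)$, contour deformation gives

$$\tilde q(z)=\frac1{2\pi}\sum_\pm\int_0^{e^{\pm i\pi/3}\infty}\frac{f'(y)\,dy}{r(y)(y-z)}=O(|z|^{-1/2}),\qquad|\arg z|\le\frac\pi4 .$$

Together with $\phi(1)=0$, this proves (1).

On the upper ray in (2), $\arg r\in[0,\pi/12]$ and $\arg h\in[-\pi/12,0]$. Also $|h|\ge c|z|^{-1/2}$ there. These facts about $h$ follow because its integral equals $\arctan\sqrt{z-1}/\sqrt{z-1}$. Hence $\partial_\tau\operatorname{Re}\phi\ge cu|r||z|^{-1/2}$. The lower ray is symmetric.

On $(0,1)$,

$$\psi'=|r|(uh+q),\qquad(\psi-f)'=|r|(uh+\tilde q).$$

Since $q=O(1)$ on $(0,1/2]$, the first formula gives $\psi'\ge cu/\sqrt x$ there. On $[1/2,1]$, the second gives $\psi-f\le-cu(1-x)^{3/2}$ and $\psi'\ge-C$. As $f$ decreases, (3) follows.

Finally, $h(x)=\frac2\pi+t\big(\frac1{2\pi}\log\frac1x+O(1)\big)$. Therefore $uh+q=M[1+O(\vartheta(1+|\log\zeta|))]$, and integration gives the first bound in (4). For $x\le1/u$ we have $uh\ge cM$, so $\psi\ge c\sqrt\zeta$. For $x\ge1/u$ we have $\psi\ge c(u/M)\sqrt\zeta\ge c\zeta^{1/4}$. $\square$

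The leading part of $\log D$ will be

$$\mathcal F(V,f)=\frac1{4\pi^2}\bigg[\int_1^\infty\big((\mathcal Af)^2-2\mathcal Af\,\mathcal BV'\big)\frac{dx}x-\int_0^1(\mathcal BV')^2\frac{dx}x\bigg].$$

By (3.1), $\mathcal F(V_1,f_1)=F_L(\theta)$. Put $2\pi\varrho_0=V'+i(g_+'+g_-')$, which vanishes on $(0,1)$.

**Lemma 3.3.** *We have $\partial_t\mathcal F=-\frac1{2\pi}\int\psi\,\partial_tV'$ and $\partial_\lambda\mathcal F=-\int(\partial_\lambda f)\varrho_0$.*

*Proof.* For $x>0$, the function $g'(z)\sqrt{z/(z-x)}$ is $O(z^{-2})$ at infinity. Its jump across $(0,\infty)$ therefore has integral zero. This says that $\mathcal A\psi=\mathcal BV'-2\pi\mathcal B\varrho_0$.

Consequently, $\mathcal A\psi$ equals $\mathcal BV'$ on $(0,1)$ and $\mathcal Af$ on $(1,\infty)$, while $2\pi\mathcal B\varrho_0=(\mathcal BV'-\mathcal Af)\mathbf 1_{x>1}$. Now differentiate $\mathcal F$ and apply (3.1). $\square$

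### 3.2. Outer and local parametrices

Put $U=\begin{pmatrix}1&-i\\1&i\end{pmatrix}$ and $T=Ue^{-g_\infty\sigma_3}Ye^{g\sigma_3}$. Define

- $S=T\,\mathsf U(-we^{-\phi})$ for $0<\arg(z-1)<\pi/6$;
- $S=T\,\mathsf L(-we^\phi)$ for $-\pi/6<\arg(z-1)<0$;
- $S=T$ elsewhere.

Then $S$ has no jump on $(1,\infty)$. Its jumps on the upper and lower rays, oriented outward, are $\mathsf U(we^{-\phi})$ and $\mathsf L(-we^\phi)$. Its jump on $(0,1)$ is

$$J_S=\begin{pmatrix}e^{\psi-f}&w\\-w&(1+w)e^{-\psi}\end{pmatrix}.$$

The outer parametrix $P^\infty=r^{\sigma_3/2}U$ has jump $i\sigma_2$ there.

*The endpoint $1$.* Define a conformal coordinate by $\phi=-\frac{4i}3\zeta^{3/2}$, and let

$$y_{1,2}(\zeta)=\sqrt\pi e^{i\pi/4}(\operatorname{Ai}\mp i\operatorname{Bi})(-\zeta).$$

Let the row vector $\mathbf y$ equal $(y_1,y_2)$ between the rays, $(y_1,y_1+y_2)$ above them, and $(y_1+y_2,y_2)$ below them. In $|z-1|<\delta$, set

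$$P^{(1)}=(r/\sqrt\zeta)^{\sigma_3/2}\begin{pmatrix}-i\mathbf y'\\\mathbf y\end{pmatrix}e^{\phi\sigma_3/2}.$$

Its jumps agree with those of $S$ up to $O(e^{-cu})$. On the boundary of the disc, the Airy expansions give

$$P^{(1)}(P^\infty)^{-1}=I+\frac1{36\phi}\begin{pmatrix}0&7r\\-5/r&0\end{pmatrix}+O(\phi^{-2}).\tag{3.3}$$

*The endpoint $0$.* Put $\zeta=M^2z$, $v=\sqrt{-\zeta}$, and

$$\Psi=\sqrt{\frac\pi2}\,e^{-i\pi/4}\begin{pmatrix}H_0^{(2)}(v)&H_0^{(1)}(v)\\-ivH_1^{(2)}(v)&-ivH_1^{(1)}(v)\end{pmatrix}e^{iv\sigma_3},$$

where $H_j^{(1)},H_j^{(2)}$ are the Hankel functions. Then $\Psi=v^{-\sigma_3/2}(I+O(1/v))U$ at infinity. Its jump on $\zeta>0$ is

$$J_\Psi=\begin{pmatrix}0&1\\-1&2e^{-2\sqrt\zeta}\end{pmatrix}.$$

Because $\psi$ contains a term $\sqrt x\log x$, no conformal change of variable matches $J_\Psi$ with $J_S$. We correct $\Psi$ by a second small-norm problem.

**Lemma 3.4.** *There is a matrix $\hat R$ such that $\hat R\Psi$ has the jump $J_S$ on $0<z<1/2$. On the negative axis and on $|z|=\delta$,*

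$$|\hat R-I|+|\zeta\,\partial_\zeta\hat R|\le C\vartheta\min(|\zeta|^{-1/8},|\zeta|^{-1}).$$

*Proof.* We prescribe the jump $I+\Psi_-(J_S-J_\Psi)\Psi_+^{-1}$ on $0<\zeta<M^2/2$. Here

$$J_S-J_\Psi=2(e^{-\psi}-e^{-2\sqrt\zeta})\begin{pmatrix}0&0\\0&1\end{pmatrix}+e^{-f}\binom{e^{\psi/2}}{e^{-\psi/2}}\big(e^{\psi/2},\,-e^{-\psi/2}\big).$$

Near zero, $\Psi=O(\log\zeta)$. The products $\Psi(1,1)^T$ and $(1,-1)\Psi^{-1}$ are bounded, because $H_0^{(1)}+H_0^{(2)}=2J_0$. By Lemma 3.2(3)–(4), the prescribed jump is thus $I+O(\vartheta e^{-c\zeta^{1/4}})$.

Apply (2.6) with $p=8$ and use Hölder's inequality. Near $z=\delta$ the jump is analytic and exponentially close to $I$, so the bound holds on the entire circle. $\square$

The function $rv=M\sqrt{1-z}$ is analytic near zero. Set $P^{(0)}=(rv)^{\sigma_3/2}\hat R\Psi$. Then $P^{(0)}(P^\infty)^{-1}=I+O(1/M)$ on $|z|=\delta$.

Let $R=SP^{-1}$, where $P$ is $P^{(0)}$ or $P^{(1)}$ in the two discs and $P^\infty$ elsewhere. By Lemma 3.2, all jumps of $R$ off the two circles are $I+O(e^{-cu\sqrt{1+|z|}})$. Since $u^{-2}=O(1/M)$, outside the disc around $1$ we obtain

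$$R=I+R^{(1)}+O\Big(\frac1{M(1+|z|)}\Big),\tag{3.4}$$

with the corresponding bound for the derivative. Here $R^{(1)}=O(1/u)$ is the polar part at $1$ of the first correction in (3.3). It is off-diagonal, with

$$R^{(1)}_{12}=\frac{7i}{24H(z-1)},\qquad R^{(1)}_{21}=-\frac{5i}{24H(z-1)^2}+\frac{\rm const}{z-1}.\tag{3.5}$$

### 3.3. The two deformations

**Lemma 3.5.** *At $t=0$, $\partial_\lambda(\log D-\mathcal F)=O(1/u)$.*

*Proof.* Put $\dot f=f_1-f_0$. In $|\arg z|\le\pi/3$ we have $|\dot f|\le C(1+|\log|z||)$. By Lemmas 2.1 and 3.3, it suffices to bound $\int\dot f(\varrho-\varrho_0)$.

For $t=0$, the function $\mathbf F=Y\mathbf e$ is entire. On $|z|=4\delta$, the matrix $S$ is bounded and $|2g-iV|\le Cu\sqrt\delta$, with $C$ independent of $\delta$. For small $\delta$, Cauchy's estimate and (2.4) give $|\varrho|\le Ce^{-u/2}$ on $(0,2\delta)$.

On $(2\delta,\infty)$, put $B=T^{-1}T'$. Then (2.4) becomes

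$$2\pi i(\varrho-\varrho_0)=(B_{11}+e^{2g-iV}B_{12})_--(B_{22}+e^{iV-2g}B_{21})_+ .$$

Rotate the two integrals to the rays $2\delta+e^{\mp i\pi/4}\mathbb R_+$, on which $T=RP^\infty$. The matrix $(P^\infty)^{-1}(P^\infty)'=\frac{r'}{2r}\sigma_2$ is off-diagonal. Hence $B=O(|z|^{-2})$ and $B_{jj}=O(u^{-1}|z|^{-2})$ on these rays.

On the upper ray, $\operatorname{Re}(2g-iV)$ equals the Poisson integral of $\psi$ plus $2u\operatorname{Im}z/\pi$. This is at least $cu$ by Lemma 3.2(3). The lower ray is symmetric, and the claim follows. $\square$

**Lemma 3.6.** *We have*

$$\partial_t(\log D-\mathcal F)=\frac1{24(2-t)}-\frac{\log u+O(\log\log u)}{8(2+t\log u)}.$$

*Proof.* On the negative axis, $m=-2g'+\hat m$ with $\hat m=\operatorname{tr}(\sigma_3S^{-1}S')$. In (2.3), the term $-2g'$ contributes $-\frac1{2\pi}\int\psi\,\partial_tV'=\partial_t\mathcal F$. It remains to evaluate

$$\mathcal M[\hat m]:=u\mathcal L[\hat m]-\frac{iu}\pi\lim_{z\to-\infty}z^2\hat m .$$

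For $z<-\delta$, (3.4) and (3.5) give $\hat m=\hat m_1+O(M^{-1}z^{-2})$, where

$$\hat m_1=\frac{(R_{12}^{(1)})'}r+r\,(R_{21}^{(1)})'=\frac1{zr}\bigg[\frac i{8H(z-1)^2}+\frac{\rm const}{z-1}\bigg].$$

Direct integration gives $\mathcal M[(zr)^{-1}(z-1)^{-1}]=0$ and $\mathcal M[(zr)^{-1}(z-1)^{-2}]=-iu/(3\pi)$. Hence

$$\mathcal M[\hat m_1]=\frac u{24\pi H}=\frac1{24(2-t)}+O(1/u).$$

For $z=-\tau$ with $0<\tau<\delta$, we have $S=R\,(rv)^{\sigma_3/2}\hat R\Psi$ and $v=M\sqrt\tau$. Differentiating the four factors splits $\hat m$ into four terms.

- Since $P^{(0)}\sigma_3(P^{(0)})^{-1}=P^\infty\sigma_3(P^\infty)^{-1}+O(r/(1+v))$, the factor $R$ contributes $\hat m_1+O\big(r/M+r/(u(1+v))\big)$.
- The diagonal entries of $\hat R\Psi\sigma_3(\hat R\Psi)^{-1}$ are $O(1/v)$. Hence the second factor contributes $O(1/v)$.
- By Lemma 3.4, the factor $\hat R$ contributes $O(\vartheta\tau^{-1}\min(v^{-3/4},v^{-1}))$.
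- By Bessel's equation, the factor $\Psi$ contributes $iMb(v)/(2\sqrt\tau)$, where
$$b(v)=\frac{\pi v}2\big(|H_0^{(1)}(v)|^2+|H_1^{(1)}(v)|^2\big)-2 .$$

The errors in the first three terms contribute $O(\frac uM(1+\vartheta\log M))$ to $\mathcal M$. Moreover, $b=O(1/v)$ at zero and $b=\frac1{4v^2}+O(v^{-4})$ at infinity. The fourth term therefore contributes

$$-\frac u{2\pi M}\int_0^{M\sqrt\delta}vb(v)\,dv=-\frac u{8\pi M}\big(\log M+O(1)\big).$$

Since $\log M=\log u+O(\log\log u)$, the lemma follows. $\square$

### 3.4. Evaluation of the constant

**Lemma 3.7.** *With $\nu=u/(2\pi)$,*

$$\lim_{\epsilon\to0}\big[\log D(V_0,f_0)-\mathcal F(V_0,f_0)\big]=-\frac16\log\nu+2\zeta_{\rm R}'(-1)+O(\nu^{-2}).$$

*Proof.* Put $L'=2u/(\pi\epsilon)$ and $\ell=\log\sigma_{-u}$. Then $D(V_0,f_0)$ is the Wiener–Hopf determinant of length $L'$ with symbol $\sigma_{\theta_0}$ on the positive axis and $1$ on the negative axis. We have $\theta_0=-u+o(1/\log L')$. The locally uniform expansion in [1, Section 3.3] thus reads

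$$\log D=L'\Lambda(\theta_0)+\nu^2(\log L'-\gamma_{\rm E})+\lim_{X\to\infty}\Big[\int_0^Xx|\hat\ell(x)|^2dx-\nu^2\log X\Big]+2\log|G(1+i\nu)|+o(1).$$

Here $\gamma_{\rm E}$ is Euler's constant, $G$ is the Barnes function, and $\hat\ell(x)=\frac1{2\pi}\int_0^\infty\ell(\xi)e^{-ix\xi}d\xi$. Set

$$\mathcal I=\frac1{4\pi^2}\iint\ell'(\xi)\ell'(\eta)\log\frac{\xi\eta}{|\xi-\eta|}\,d\xi\,d\eta .$$

We have $2\pi ix\hat\ell(x)=\int\ell'(\xi)(e^{-ix\xi}-1)\,d\xi$ and $\int_0^X(1-\cos x\xi)\frac{dx}x=\log(X\xi)+\gamma_{\rm E}+o(1)$. The limit in the expansion therefore equals $\mathcal I+\gamma_{\rm E}\nu^2$.

On the other hand, (3.1) gives

$$\mathcal F=L'\Lambda(\theta_0)+\frac32\nu^2+\frac1{4\pi^2}\int_\epsilon^\infty(\mathcal A\ell)^2\frac{dx}x+o(1).$$

Expand the square and use

$$\int_\epsilon^{\min(\xi,\eta)}\frac{\sqrt{\xi\eta}\,dx}{x\sqrt{(\xi-x)(\eta-x)}}=\log\frac{4\xi\eta}{\epsilon|\xi-\eta|}+o(1).$$

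Since $4/\epsilon=L'/\nu$, the last term of $\mathcal F$ equals $\mathcal I+\nu^2\log(L'/\nu)+o(1)$. The required limit is thus

$$2\log|G(1+i\nu)|+\nu^2\log\nu-\tfrac32\nu^2 .$$

The large-argument expansion of $G$ completes the proof. $\square$

*Proof of Proposition 3.1.* Move from $(V_0,f_0)$ to $(V_0,f_1)$ by Lemma 3.5, and then to $(V_1,f_1)$ by Lemma 3.6. The total change in $\log D-\mathcal F$ is

$$\frac{\log2}{24}-\frac18\log\frac{2+\log u}2+O\Big(\frac{(\log\log u)^2}{\log u}\Big),$$

uniformly in $\epsilon$. Let $\epsilon\to0$ and add the value from Lemma 3.7. $\square$

*Proof of Theorem 1.1 for $\theta\le0$.* For finite $\theta<0$ and $u=u_L(\theta)$, the definitions give

$$\begin{aligned}&\mathcal K_L(\theta)-\Big[L\Lambda(\theta)+\frac{\theta^2}{2\pi^2}\log L+A_\infty(\theta)\Big]\\&\qquad=\frac1{2\pi^2}\int_0^\infty\Big[(|\theta|-L\xi)_+^2-(a_\theta(\xi)-L\xi)_+^2\Big]\frac{d\xi}\xi+\Xi(u)-\Xi(|\theta|).\end{aligned}\tag{3.6}$$

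For bounded $\theta$, we have $0\le|\theta|-a_\theta(\xi)\le C\xi$. Thus $u\to|\theta|$ and (3.6) tends to zero uniformly. By (1.1), the theorem holds for bounded $\theta$. Letting $L\to\infty$ at fixed $\theta$ in Proposition 3.1 now proves (1.3).

By (1.3) and Proposition 3.1, the error in the theorem is arbitrarily small whenever $u\ge u_0$, provided $u_0$ is large. If $u\le u_0$ and $L$ is large, monotonicity of $a_\theta$ in $\theta$ forces $|\theta|\le u_0+1$. This is the bounded case. The endpoint $\theta=-\infty$ follows by continuity at fixed $L$. $\square$

## 4. Positive tilts and the elliptic correction

By (1.1), we may assume that both $\theta$ and $L$ are large. We use (2.1) without rescaling and write

$$\xi=\sqrt z,\qquad V=L\xi,\qquad\sigma=\sigma_\theta(\xi)=1+e^{-2(\xi-\xi_*)},\qquad\xi_*=\tfrac12\log(e^\theta-1),$$

$$\kappa=1-e^{-\theta},\qquad Z=L^2z,\qquad d=2\theta e^{-2-\pi L/2}.$$

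There are two overlapping cases.

- **Case I:** $d\le d_1$, where $d_1$ is fixed but arbitrary. Constants, and the lower bound on $L$, may depend on $d_1$.
- **Case II:** $d$ exceeds a large absolute constant. Here $L\le C\log\theta$.

### 4.1. Frequency profiles

Legendre's relation and (1.2) give $dL/dk'=-\pi/(k'\mathbf E'^2)$. Thus $k$ is well defined, and

$$\mathfrak e'(L)=\frac\pi4-\frac{\mathbf K'\mathbf E'}\pi .$$

Expansion at $k'=0$ gives $\mathfrak e\to0$, $\mathfrak e'\sim-\pi k'^4/128$, and $k'^2=16e^{-2-\pi L/2}(1+O(k'^2))$. Consequently,

$$-\frac{\theta^2}{2\pi^2}\mathfrak e'(L)\sim\frac{d^2}{4\pi}.\tag{4.1}$$

We use the profile $\ell(\xi)=\int(\eta-\xi)_+\,\mu(d\eta)$, with $\mu$ chosen as follows.

In Case I, let $\mu$ have density $\operatorname{sech}^2(\eta-\xi_*)$ on $(0,\infty)$. Then $\ell=\log\sigma$.

In Case II, put $\xi_1=\theta\mathbf E'/\pi$ and $\xi_2=\xi_1/k$, so that $\xi_{1,2}=\theta/2\mp d(1+O(e^{-\pi L/2}))$. Let $\mu$ have density

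$$\frac{2\theta}\pi\,\frac{\xi_1\xi_2}{\eta^2\sqrt{(\eta^2-\xi_1^2)(\xi_2^2-\eta^2)}}$$

on the *gap* $(\xi_1,\xi_2)$. Its moments of orders $0,1,2$ are $2$, $\theta$ and $2\theta^2\mathbf K'\mathbf E'/\pi^2$. Hence $\ell=(\theta-2\xi)_+$ off the gap.

Since $\Lambda(\theta)=\frac{\theta^2}{8\pi}+\frac\pi{24}+O(\theta e^{-\theta})$, we obtain

$$\frac1{2\pi}\int_0^\infty\ell=\begin{cases}\Lambda(\theta)&\text{in Case I},\\[1mm]\Lambda(\theta)-\dfrac\pi{24}-\dfrac{\theta^2}{2\pi^2}\mathfrak e'(L)+O(L^{-2})&\text{in Case II}.\end{cases}\tag{4.2}$$

In both cases, set $g(z)=-\frac1{2\pi i}\int_0^\infty\frac{\ell(\sqrt y)}{y-z}\,dy$. For $\operatorname{Im}\xi>0$, integration by parts gives

$$\omega(\xi):=i\,\partial_\xi(2g-iV)=L+\frac{2\theta}{\pi\xi}+\frac1\pi\int\log\frac{\xi-\eta}{\xi+\eta}\,\mu(d\eta).\tag{4.3}$$

**Lemma 4.1.**

1. *There is a real constant $c_1$ such that $g_c=\frac\theta{2\pi i}\log(-Z)+ic_1$ satisfies $g-g_c=O(|\xi|)$ and $g'-g_c'=O(|\xi|^{-1})$ for $|\arg z|\ge\pi/4$.*
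2. *For $\xi=x+iy$ with $x,y>0$,*
$$\log|e^{iV-2g}|=\ell(x)-\int_0^y\operatorname{Re}\omega(x+iy')\,dy',\qquad\operatorname{Re}\omega\ge L+\frac2\pi\log\frac{1+|x-\xi_*|}{\theta+x}-C .$$
3. *In Case II, $g_++g_--iV$ is an imaginary constant on the gap, and*
$$\omega(\xi)=\frac{2\theta}\pi\int_{\xi_2}^\xi\frac{\xi_1\xi_2\,d\eta}{\eta^2\sqrt{(\eta^2-\xi_1^2)(\eta^2-\xi_2^2)}}.$$

*Proof.* The logarithm in (4.3) is bounded for $\pi/8\le\arg\xi\le\pi/2$. Together with conjugation symmetry, this proves (1).

The identity in (2) follows from $\operatorname{Re}2g_+=-\ell$. For the inequality, use $|\xi-\eta|/|\xi+\eta|\ge|x-\eta|/(x+\eta)$ and the explicit densities of $\mu$.

In Case II, the measure $\eta^3\mu(d\eta)$ is $\theta\xi_1\xi_2$ times the arcsine law in the variable $\eta^2$. Therefore both sides of the formula in (3) have the same derivative. At infinity they equal $L$ and $2\theta(\mathbf K-\mathbf E)/(\pi\xi_1)$, which agree by (1.2). The formula shows that $\operatorname{Re}\omega_+=0$ on the gap, which gives the first assertion of (3). $\square$

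### 4.2. Opening the lenses and the problem at the origin

Put

$$\beta=e^{-L\sqrt{-z}},\qquad\tilde\sigma=1-\kappa^2\beta^2,\qquad\hat w=\kappa(1-e^{-2\xi}),\qquad\chi=\hat w/\sigma .$$

Then $\beta=e^{\pm iV}$ for $\pm\operatorname{Im}z>0$, and $w/\sigma=\chi-\kappa$. The jump in (2.2) factors as

$$\mathsf L\big((\kappa-\chi)\beta_-\big)\,\sigma^{\sigma_3}\,\mathsf U\big((\chi-\kappa)\beta_+\big).$$

We move the parts containing $\kappa$ to the negative axis and factor them again there.

Let $\Gamma$ be a polygonal path in the $\xi$-plane with three legs of slopes $\pm\tan(\pi/8)$. The first leg rises from $0$. The second descends to $\xi_*+i$ in Case I, and to $\xi_1$ in Case II. The third rises to infinity from $\xi_*+i$ or $\xi_2$, respectively. The zeros $\xi_*+i\pi(j+\frac12)$, $j\ge0$, of $\sigma$ lie above $\Gamma$, and $|\sigma(\xi)|\ge c\,\sigma(\operatorname{Re}\xi)$ on $\Gamma$. We use the same name for its image in the $z$-plane.

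Set

$$\tilde g=\frac1{2\pi i}\int_{-\infty}^0\frac{\log\tilde\sigma(y)}{y-z}\,dy,\qquad G=g+\tilde g,\qquad S=YQe^{G\sigma_3}.$$

In the upper half-plane, the matrix $Q$ is

$$Q=\begin{cases}\mathsf U((\kappa-\chi)\beta)&\text{between }\mathbb R_+\text{ and }\Gamma,\\\mathsf U(\kappa\beta)&\text{in the rest of the first quadrant},\\\mathsf U(\kappa\beta)\,\mathsf L(\kappa\beta/\tilde\sigma)&\text{in the second quadrant}.\end{cases}$$

In the lower half-plane, exchange $\mathsf U$ and $\mathsf L$. Then $S(\infty)=I$ and $S(z)=\sigma_1\overline{S(\bar z)}\sigma_1$. On the negative axis, $Q_+=Q_-\tilde\sigma^{-\sigma_3}$, so $S$ has no jump there.

With contours oriented away from zero, the jumps in the closed upper half-plane are

$$\mathsf L(\kappa\beta e^{2G}/\tilde\sigma)\ \text{ on }i\mathbb R_+,\qquad\mathsf U(\chi\beta e^{-2G})\ \text{ on }\Gamma,\qquad(\sigma e^{-\ell})^{\sigma_3}\ \text{ on }\mathbb R_+\text{ off the gap},$$

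and, in Case II,

$$\begin{pmatrix}\sigma e^{-\ell}&\hat we^{iV-G_+-G_-}\\-\hat we^{G_++G_--iV}&(1+\hat w)e^{\ell-\theta}\end{pmatrix}\ \text{ on the gap}.\tag{4.4}$$

The *central part* of the contour is the part of $\Gamma\cup\bar\Gamma\cup\mathbb R_+$ on which $|\operatorname{Re}\xi-\xi_*|\le\theta/8$. We claim that

$$|\chi\beta e^{-2G}|\le C|\xi|e^{-cL|\xi|}\quad\text{on }\Gamma\text{ outside the central part}.\tag{4.5}$$

Indeed, $\tilde\sigma\ge e^{-\theta}$ on the negative axis, so $-2\operatorname{Re}\tilde g\le\theta\arg z/\pi$. On the first leg, Lemma 4.1(1) therefore gives $|e^{-2G}|\le e^{\theta+C|\xi|}$, while $|\chi|\le C|\xi|e^{2|\xi|-\theta}$. On the other legs, use Lemma 4.1(2) and $\tilde g=O(1/|Z|)$.

The diagonal jump is trivial in Case I. In Case II, off the gap,

$$0\le\log\sigma-\ell\le C\min(\xi,1)\,e^{-2|\xi-\xi_*|}.\tag{4.6}$$

The jumps on $\pm i\mathbb R_+$ are not small near zero. They nevertheless define a contraction, uniformly in $\theta$.

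**Lemma 4.2.** *Keep only the jumps of $S$ on $\pm i\mathbb R_+$, with $g$ replaced by $g_c$. This problem has a normalized solution $S^c$, which depends only on $\theta$ and $Z$ up to a constant diagonal unitary conjugation. With $\gamma=3/25$,*

$$|S^c-I|+|Z\,\partial_ZS^c|\le C\min(|Z|^{-\gamma},|Z|^{-1}).$$

*The bound holds for the first column outside a sector around $i\mathbb R_+$, and for the second column outside a sector around $-i\mathbb R_+$.*

*Proof.* Let $z\in i\mathbb R_+$ and $y=\sqrt{2|Z|}$. Then $|\beta|=e^{-y/2}$, $|e^{2g_c}|=e^{-\theta/2}$, and $|\tilde\sigma|\ge1-\kappa^2e^{-y}$.

A half-Cauchy variable $X$ satisfies $\mathbb E\sqrt X=\sqrt2$. The Poisson formula and Jensen's inequality therefore give

$$2\operatorname{Re}\tilde g=\tfrac12\,\mathbb E\log\tilde\sigma(-|z|X)\le\tfrac12\log(1-\kappa^2e^{-2y}).$$

Since $(1-\kappa^2)(1-\kappa^2e^{-2y})\le(1-\kappa^2e^{-y})^2$, the off-diagonal jump entry has modulus at most

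$$\frac{\kappa\,e^{-y/2}}{\sqrt{e^\theta(1-\kappa^2)}}=\frac{\kappa\,e^{-y/2}}{\sqrt{1+\kappa}}\le\frac{e^{-y/2}}{\sqrt2}.$$

The jumps are triangular. Thus each column of $S^c-I$ is a Cauchy integral of the other column of $S^c$ over one ray, and is needed only on the opposite ray. Moreover,

$$\frac1{2\pi}\int_0^\infty\frac{x^{-\gamma}\,dx}{x+x'}=\frac{x'^{-\gamma}}{2\sin\pi\gamma}.$$

In the supremum norm with weight $|Z|^\gamma$, the resulting operator has norm at most $(2\sqrt2\sin\pi\gamma)^{-1}<0.97$. The Neumann series gives $S^c$, and substitution into the Cauchy integrals gives the bounds. $\square$

### 4.3. The central problem

Keep only the central jumps of $S$, and omit $\tilde g$. Cut off their off-diagonal entries, and the exponents of the diagonal jumps, smoothly between $|\operatorname{Re}\xi-\xi_*|=\theta/16$ and $\theta/10$. Let $P$ denote the normalized solution, and put

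$$\mathcal P=\mathcal L\big[\operatorname{tr}(\sigma_3P^{-1}P')\big].$$

**Lemma 4.3.** *For large $L$, the solution $P$ exists and $|P_\pm|^2\le C\theta$. It is bounded on the noncentral part of the contour. On the negative axis, it is bounded and $|P'|\le C\theta^2(\theta^2+|z|)^{-2}$. Moreover:*

1. *In Case I, $\mathcal P=O(d^{2/\pi})$. As $L\to\infty$, $\mathcal P-d^2/(4\pi)\to0$ locally uniformly in $d\in(0,\infty)$.*
2. *In Case II, $\mathcal P=\pi/24+O(d^{-1}+e^{-\pi L/2})$.*

*Proof. Case I.* On the central part of $\Gamma$, write $\xi=x+iy$, so that $y=1+|x-\xi_*|\tan(\pi/8)$. Lemma 4.1(2) gives

$$|\chi\beta e^{-2g}|\le C\Big(\frac{Cd}{1+|x-\xi_*|}\Big)^{2y/\pi}.\tag{4.7}$$

For small $d$, (2.6) therefore applies. It gives $|P'|\le Cd^{2/\pi}\theta(\theta^2+|z|)^{-2}$ on the negative axis, and hence $\mathcal P=O(d^{2/\pi})$.

Now let $d$ stay in a compact subset of $(0,\infty)$ and let $L\to\infty$. Put $\nu=(\xi-\xi_*)/\pi$ and $\mathsf d=d/(2\pi)$. By (4.3),

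$$\omega=\frac1\pi\int_{\mathbb R}\log\frac{2(\pi\nu-\eta)}d\,\operatorname{sech}^2\eta\,d\eta+o(1)=\frac2\pi\Big[\psi_0\big(\tfrac12-i\nu\big)-\log\mathsf d\Big]+i+o(1),$$

where $\psi_0$ is the digamma function. The logarithmic $\xi$-derivative of $\chi\beta e^{-2g}$ is $i\omega-\ell'+o(1)$. By the reflection formula, this entry converges, after removal of a constant phase, to

$$\alpha(\nu)=\mathsf d^{-2i\nu}\,\frac{\Gamma(\frac12+i\nu)}{\Gamma(\frac12-i\nu)} .$$

The limiting problem has jumps $\mathsf U(\alpha)$ and $\mathsf L(-1/\alpha)$ on two fixed disjoint contours in the $\nu$-plane. Close the contours around the poles $\pm i(j+\frac12)$, and apply the Cauchy–Binet formula. The Fredholm determinant of the associated integrable operator becomes

$$\sum_{n\ge0}\ \sum_{\substack{j_1>\dots>j_n\ge0\\l_1>\dots>l_n\ge0}}(-\mathsf d^2)^{\sum_a(j_a+l_a+1)}\det\Big[\frac1{j_a!\,l_b!\,(j_a+l_b+1)}\Big]^2=e^{-\mathsf d^2}.$$

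The last equality is the Plancherel identity [4]. Indeed, the inner determinant is $\dim\lambda/|\lambda|!$ for the partition $\lambda$ with Frobenius coordinates $(j\,|\,l)$.

The limiting problem thus has a solution $I+\mathsf P_1/\nu+\cdots$. The proof of the second identity in (2.3) applies to it with $p_2=-2\log\mathsf d$, and gives $-\frac i2\operatorname{tr}(\sigma_3\mathsf P_1)=\mathsf d^2$.

For $y=\eta^2$, the Cauchy kernel is

$$\frac{dy}{y-z}=\frac{d\eta}{\eta-\xi}+\frac{d\eta}{\eta+\xi},$$

and the second term is $O(1/\theta)$ on the central part. By (4.7), the integrable operator for $P$ converges to the limiting one in Hilbert–Schmidt norm. Hence $P$ exists. Its columns are Cauchy integrals of uniformly Lipschitz, rapidly decaying densities, so $P$ is bounded. On the negative axis,

$$P'=-\frac{2\pi\xi_*\,(\mathsf P_1+o(1))}{(z-\xi_*^2)^2}.$$

Therefore $\mathcal P=\pi\mathsf d^2+o(1)$, which proves (1).

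*Case II.* Remove the constant phase in Lemma 4.1(3) by a diagonal unitary conjugation. Let $\zeta$ be the affine function of $z$ that maps $\xi_1^2,\xi_2^2$ to $-1,1$. Then $dz/d\zeta=\theta d\,(1+O(e^{-\pi L/2}))$. For bounded $\zeta$, Lemma 4.1(3) gives

$$\frac{d\omega}{d\zeta}=\frac2\pi\,\frac{1+O(e^{-\pi L/2})}{\sqrt{\zeta^2-1}},\qquad\omega|_{\zeta=1}=0,\tag{4.8}$$

with an analytic error term.

Fix small discs around $\zeta=\pm1$. Outside them, the jumps on $\Gamma$ are $I+O(e^{-cd|\zeta|})$. This follows from Lemma 4.1(2), using (4.8) for bounded $\zeta$. The diagonal jumps obey the same bound by (4.6). On the gap outside the discs, $\ell-(\theta-2\xi)_+\ge cd$, so (4.4) equals $i\sigma_2+O(e^{-cd})$.

In the disc around $1$, the jumps agree up to $O(e^{-cd})$ with those of $P^{(1)}$ in Section 3.2, now with $\phi=-i\int_{\xi_2}^\xi\omega$. In the disc around $-1$, the phase is $-i\int_{\xi_1}^\xi(\omega-2i)$, and the same parametrix applies after the reflection $\zeta\mapsto-\zeta$ and conjugation by $\sigma_1$.

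We may therefore treat $UP$ as in Section 3.2, with $r=\sqrt{(\zeta-1)/(\zeta+1)}$, two Airy parametrices, and large parameter $d$. This gives existence, $|P_\pm|^2\le Cd^{1/3}$, and the remaining bounds. It also gives (3.4) in the variable $\zeta$, with error $O(d^{-2}|\zeta|^{-1})$ and with $R^{(1)}$ the sum of two polar parts.

Put $s=\zeta-1$. Up to relative errors $O(e^{-\pi L/2})$ in the coefficients, (4.8) gives

$$\phi=-\frac{4\sqrt2\,id}{3\pi}\,s^{3/2}\Big(1-\frac s{20}+\cdots\Big),\qquad r=\sqrt{\frac s2}\Big(1-\frac s4+\cdots\Big).$$

The residues at $1$ of the two off-diagonal entries in (3.3) thus add up to $\frac{i\pi}{48d}(\frac72-\frac32)=\frac{i\pi}{24d}$. By symmetry, the endpoint $-1$ contributes the same amount.

On the negative $z$-axis we have $|\zeta|\ge ce^{\pi L/2}$. Hence

$$\operatorname{tr}(\sigma_3P^{-1}\partial_\zeta P)=-\frac1{d\,\zeta^2}\Big[\frac{i\pi}{12}+O(d^{-1}+e^{-\pi L/2})\Big]$$

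there. Returning to $z$ and applying $\mathcal L$ proves (2). $\square$

### 4.4. Decoupling and integration in the length

**Lemma 4.4.** *There is a number $c(\theta)$, independent of $L$ and of the case, such that*

$$\partial_L\log\mathbb Ee^{\theta N_L}=\frac1{2\pi}\int_0^\infty\ell+\frac{c(\theta)}L+\mathcal P+O(L^{-2}).$$

*Proof.* Put $R=S(PS^c)^{-1}$, and write its jump as $I+\mathsf W$.

On $i\mathbb R_+$, the matrix $\mathsf W$ involves only the second column of $S^c$, and the jump entries of $S$ and $S^c$ have ratio $e^{O(|\xi|)}$. The ray $-i\mathbb R_+$ is symmetric. Combining this with (4.5), (4.6) and Lemma 4.2, we get

$$|\mathsf W|\le CL^{-1}|Z|^{1/2-2\gamma}(1+|Z|)^{-3}$$

outside the central part.

On the central part, $S^c-I$, $\tilde g$ and the effect of the cutoff are all $O(1/|Z|)$. Thus $|\mathsf W|\le CL^{-2}\theta^{-1}$ there, on a set of $Z$-length $O(L^2\theta^2)$.

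Apply (2.6) in the $Z$-plane with $p=100$. On the negative axis, $R$ is bounded and

$$|\partial_ZR|\le\frac CL\min(|Z|^{-3/4},|Z|^{-2})+\frac{C\theta}{(L^2\theta^2+|Z|)^2}.\tag{4.9}$$

At $z=-\tau+i0$, we can write

$$Y=R\,P\,S^c\,e^{-(g-g_c)\sigma_3}X,\qquad X^{-1}=Qe^{(g_c+\tilde g)\sigma_3}.$$

Here $g-g_c$ is imaginary. Also, $X^{-1}$ is $\tilde\sigma^{-1/2}\begin{pmatrix}1&\kappa\beta\\\kappa\beta&1\end{pmatrix}$ times a diagonal unitary matrix. Therefore

$$X\sigma_3X^{-1}=\sigma_3+O\big(1/\sinh\sqrt{|Z|}\big).$$

Let $m_c=\operatorname{tr}(\sigma_3(S^cX)^{-1}(S^cX)')$. Differentiating the product and using Lemmas 4.1(1) and 4.2 gives

$$m=-2g'+(m_c+2g_c')+\operatorname{tr}(\sigma_3P^{-1}P')+\mathcal E,$$

$$|\mathcal E|\le C\bigg[\frac{1+|Z|^{-2\gamma}}{\sqrt\tau\,\sinh\sqrt{|Z|}}+\frac{|P'|}{|Z|}+|R'|\big(1+|Z|^{-1/2-2\gamma}\big)\bigg].$$

By Lemma 4.3 and (4.9), each of the three error terms contributes $O(L^{-2})$ to $\int\sqrt\tau\,|\mathcal E|\,d\tau$. The worst power at zero is $|Z|^{-3/4-2\gamma}$, which is integrable because $\gamma<1/8$.

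Finally, $\mathcal L[-2g']=\frac1{2\pi}\int\ell$. The function $L^{-2}(m_c+2g_c')$ depends only on $\theta$ and $Z$. For fixed $\theta$, it is $O(|Z|^{-1-2\gamma})$ at zero and $O(|Z|^{-2})$ at infinity. Hence $\mathcal L[m_c+2g_c']=c(\theta)/L$, and (2.3) completes the proof. $\square$

*Proof of Theorem 1.1 for $\theta\ge0$.* Put $E(L,\theta)=\log\mathbb Ee^{\theta N_L}-\mathcal K_L(\theta)$ and $\tilde c(\theta)=c(\theta)-\theta^2/(2\pi^2)$. Combine (4.1), (4.2) and Lemmas 4.3–4.4. In Case II, the two terms $\pi/24$ cancel. We obtain, with an absolute constant,

$$\Big|\partial_LE-\frac{\tilde c(\theta)}L\Big|\le C\big(L^{-2}+\min(d^{2/\pi},d^{-1})\big).\tag{4.10}$$

By Lemma 4.3(1) and (4.1), the left side also tends to zero as $L\to\infty$, locally uniformly in $d\in(0,\infty)$.

For fixed $\theta$, the right side of (4.10) is integrable in $L$, and $E\to0$ by (1.1). This forces $\tilde c(\theta)=0$.

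Now integrate $\partial_LE$ from $L$ to infinity. For fixed $d_1>1$, the lengths at which $d_1^{-1}\le d\le d_1$ form an interval of length $\frac4\pi\log d_1$. They contribute $o(1)$, uniformly in $\theta$. By (4.10), all other lengths contribute $O(L^{-1}+d_1^{-2/\pi})$. Letting first $L\to\infty$ and then $d_1\to\infty$ proves the theorem. $\square$

## 5. Thresholds, voids and count probabilities

*Proof of Corollary 1.2.* The positive case follows from Theorem 1.1 and $\mathfrak e(L)\sim2e^{-4-\pi L}$.

For $\theta\to-\infty$, we must decide when (3.6) tends to zero. Put $s=e^\theta$ and $y=|\theta|/(Ls)$. Since $1-xK_1(x)\asymp x^2\log(1/x)$ near zero, the series for $a_\theta$ gives

$$|\theta|-a_\theta(\xi)\asymp(\xi/s)^2\log(s/\xi),\qquad0<\xi\le s/2 .$$

If $y\ge1/2$, the integral in (3.6) is at least $c|\theta|$. Also $\Xi(u)-\Xi(|\theta|)\ge-C$, by (1.3) and $u\le|\theta|$. Thus (3.6) diverges.

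If $y\le1/2$, then $u=|\theta|+O(1)$, so $\Xi(u)-\Xi(|\theta|)\to0$. The integral is then comparable to $|\theta|y^2\log(1/y)$. This tends to zero exactly when $|\theta|y^2\log|\theta|\to0$, which is the stated condition. $\square$

*Proof of Corollary 1.3.* Write $a=a_{-\infty}$. Termwise integration gives

$$\int_0^\infty a(\xi)\,\xi^{p-1}d\xi=\frac{\Gamma(1+p/2)^2\,\zeta_{\rm R}(1+p)}p,\qquad\operatorname{Re}p>0 .$$

The only pole in $\operatorname{Re}p>-2$ is at zero, with principal part $p^{-2}$. Mellin inversion yields $a(\xi)=\log(1/\xi)+O(\xi)$. Hence $u=u_L(-\infty)=W+O(W/L)$.

Split the integral in $F_L(-\infty)$ at $u/L$. The lower part is

$$\int_0^{u/L}(2La-L^2\xi)\,d\xi=\tfrac32W^2+2W+o(1).$$

The upper part is $\frac13W^3+o(1)$ plus the integral appearing in $C_0$. Since $\Lambda(-\infty)=-\pi/24$, Theorem 1.1 and (1.3) give the result. $\square$

*Proof of Corollary 1.4.* The case $n=0$ is immediate. Let $n\ge1$ and put $K_L(\theta)=\log\mathbb Ee^{\theta N_L}$.

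The count is a sum of infinitely many independent nondegenerate Bernoulli variables [1, Section 9.2]. Hence $|K_L'''|\le K_L''$, and there is a unique $\hat\theta$ with $K_L'(\hat\theta)=n$. Let $\mathbb Q$ be the law tilted by $\hat\theta$, and let $v=K_L''(\hat\theta)$ be the variance of the count under $\mathbb Q$. Because Theorem 1.1 is uniform,

$$\mathbb P\{N_L=n\}=e^{-I_L(n)+o(1)}\,\mathbb Q\{N_L=n\}.$$

For fixed $n$, we use [1, Section 10.3]. It provides numbers $\omega_L$ such that $\mathbb E(\tau/\omega_L)^{N_L}/\mathbb P\{N_L=0\}\to e^\tau$, locally uniformly for complex $\tau$. The tilted count therefore converges to a Poisson variable of mean $n$, and the first formula follows for bounded $n$.

Suppose that $n\to\infty$. We claim that $v\to\infty$. Passing to subsequences, there are three cases.

- If $\hat\theta\to-\infty$, then $n=o(L)$, and $v\sim n$ by [1, Section 9.2].
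- If $\hat\theta$ is bounded, then $v\asymp L$ by (1.1) and Cauchy's formula.
- If $\hat\theta\to+\infty$, Theorem 1.1 shows that the second difference of $K_L-K_{L/2}$ at $\hat\theta$, with unit step, is at least $cL$. Convexity of $K_{L/2}$ and $|K_L'''|\le K_L''$ then give $v\ge c'L$.

The local central limit theorem [12, Theorem 1] now gives $\mathbb Q\{N_L=n\}\sim(2\pi v)^{-1/2}$. If $n=o(L)$, then $v\sim n$, and Stirling's formula completes the proof of the first assertion.

Finally, convexity and the bound on $K_L'''$ justify Laplace's method. Together with Theorem 1.1, it gives

$$\int_{\mathbb R}e^{n\theta-\mathcal K_L(\theta)}d\theta\sim\int_{\mathbb R}e^{n\theta-K_L(\theta)}d\theta\sim e^{I_L(n)}\sqrt{2\pi/v}.$$

Eliminating $v$ proves the second assertion. $\square$

## References

1. Q. Ai, X. Fang and S. Hou, *Half-line Hardy–Szegő point processes: Fisher–Hartwig asymptotics and sparse conditioning*, arXiv:2611.24656.
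2. Q. Ai, X. Fang and S. Hou, *Hardy–Szegő point processes: large deviations and strong Szegő asymptotics*, arXiv:2608.17509.
3. E. L. Basor and H. Widom, *Wiener–Hopf determinants with Fisher–Hartwig symbols*, arXiv:math/0205198.
4. A. Borodin, A. Okounkov and G. Olshanski, *Asymptotics of Plancherel measures for symmetric groups*, J. Amer. Math. Soc. 13 (2000).
5. T. Bothner, P. Deift, A. Its and I. Krasovsky, *On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential I*, Comm. Math. Phys. 337 (2015).
6. M. Cafasso and T. Claeys, *A Riemann–Hilbert approach to the lower tail of the Kardar–Parisi–Zhang equation*, Comm. Pure Appl. Math. 75 (2022).
7. C. Charlier and T. Claeys, *Asymptotics for Toeplitz determinants: perturbation of symbols with a gap*, arXiv:1409.0435.
8. B. Chen, *Endpoint and vanishing-density asymptotics for Hardy–Szegő zero counts*, arXiv:2609.08991.
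9. P. Deift, *Orthogonal Polynomials and Random Matrices: A Riemann–Hilbert Approach*, Courant Lecture Notes 3, 1999.
10. P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, *Strong asymptotics of orthogonal polynomials with respect to exponential weights*, Comm. Pure Appl. Math. 52 (1999).
11. P. Deift and X. Zhou, *A steepest descent method for oscillatory Riemann–Hilbert problems*, Ann. of Math. 137 (1993).
12. P. J. Forrester and J. L. Lebowitz, *Local central limit theorem for determinantal point processes*, J. Stat. Phys. 157 (2014).
13. A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, *Differential equations for quantum correlation functions*, Internat. J. Modern Phys. B 4 (1990).
14. A. B. J. Kuijlaars, K. T.-R. McLaughlin, W. Van Assche and M. Vanlessen, *The Riemann–Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$*, Adv. Math. 188 (2004).
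15. Y. Peres and B. Virág, *Zeros of the i.i.d. Gaussian power series: a conformally invariant determinantal process*, Acta Math. 194 (2005).
16. S.-X. Xu, *Asymptotics of the finite-temperature sine kernel determinant*, arXiv:2403.06722.
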